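\documentclass[11pt,oneside]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\B}{\boldsymbol{\beta}}
\newcommand{\NB}{\N_{\boldsymbol{\beta}}}
\newcommand{\OB}{\Omega_{\boldsymbol{\beta}}}
\newcommand{\T}{\mathcal T}

\title{On the Pisot conjecture for alternate bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Barge proved that the tiling flow of the $\beta$-integers has pure discrete spectrum for every Pisot number $\beta$. We show that this theorem does not extend to alternate bases $\B=(\beta_0,\ldots,\beta_{p-1})$ whose product is a Pisot number. For every Pisot number $\delta$ and every $k\ge2$, we construct an alternate base of product $\delta$ in which all greedy expansions of $1$ are finite and whose coincidence rank is at least $k$. Its tiling flow does not have pure discrete spectrum, and the weak finiteness property fails. Counterexamples exist already for $p=2$, and for $p=4$ with the golden ratio as product. We also prove that the products of Parry alternate bases are exactly the Perron numbers, and that every Pisot number is the product of an alternate base with the finiteness property.
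\end{abstract}

\maketitle

\section{Introduction}

Let $\beta>1$. The $\beta$-integers are the non-negative real numbers whose greedy expansion in base $\beta$, in the sense of Rényi~\cite{Renyi}, has no fractional part. Suppose that $\beta$ is a \emph{Pisot number}, that is, an algebraic integer greater than $1$ whose other Galois conjugates lie in the open unit disk. Then the $\beta$-integers form a self-similar set with finitely many gap lengths, and they have been proposed as a model for quasicrystals~\cite{BFGK}.

The Pisot conjecture for $\beta$-numeration asserts that the associated translation flow has pure discrete spectrum. It is equivalent to the weak finiteness property of Hollander and Akiyama; see~\cite{Akiyama,Barge18}. After partial results such as those of~\cite{FS,ARS}, Barge proved the conjecture, first when the expansion of $1$ is finite~\cite{Barge16} and then for all Pisot numbers~\cite{Barge18}. A general substitution with Pisot inflation need not have pure discrete spectrum, as the Thue--Morse substitution shows. Barge's theorem needs no irreducibility assumption to exclude such examples. Its proof relies instead on the monotonicity of the greedy algorithm.

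Alternate bases~\cite{CC} keep the greedy algorithm but let the base vary periodically. Much of the classical theory has been extended to them. When the product $\delta$ of the bases is a Pisot number and the bases lie in $\Q(\delta)$, normalization is computable by a finite automaton~\cite{CCMP1}, the non-negative elements of $\Q(\delta)$ have ultimately periodic expansions~\cite{CCK}, and the analogues of the $\beta$-integers are generated by a substitution~\cite{CCMP2}. In this paper we decide whether Barge's theorem extends as well.

We use the two-sided setting of~\cite{CCMP2}. An \emph{alternate base} is a tuple $\B=(\beta_0,\ldots,\beta_{p-1})$ of real numbers greater than $1$, and its \emph{product} is $\delta=\beta_0\cdots\beta_{p-1}$. Its \emph{weights} are the numbers $\omega_n$, $n\in\Z$, given by $\omega_0=1$ and $\omega_{n+1}=\beta_{n\bmod p}\,\omega_n$. The \emph{expansion} of a real number $x\ge0$ is obtained by subtracting from $x$ the largest weight not exceeding it, and repeating this step as long as the remainder is positive. We record the expansion as the finite or infinite word formed by the subtracted weights, which we call its \emph{terms}. The usual digits are the multiplicities of the weights in this word. We say that $x$ is \emph{finite} if its expansion is.

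Writing $\omega_{n+1}$ as $\omega_n$ followed by the expansion of $\omega_{n+1}-\omega_n$ gives $p$ digit sequences, the \emph{expansions of $1$}. The base is a \emph{Parry alternate base} if they are ultimately periodic, and a \emph{simple} Parry alternate base if they are finite. Let $A$ be the additive group generated by the weights. The base has the \emph{finiteness property} if all positive elements of $A$ are finite. It has the \emph{weak finiteness property} if, for every positive $h\in A$ and every $\varepsilon>0$, there is $y\in[0,\varepsilon)$ such that $y$ and $y+h$ are finite.

The set $\NB$ of \emph{$\B$-integers} consists of the numbers all of whose terms are at least $1$. It cuts $[0,\infty)$ into intervals, called \emph{tiles}. The tiles have finitely many lengths exactly when $\B$ is a Parry alternate base~\cite{CCMP2}. In that case, let $\OB$ be the space of tilings of $\R$ whose finite patches all occur, up to translation, in this tiling of $[0,\infty)$. The translation flow on $\OB$ is minimal and uniquely ergodic. If $\delta$ is a Pisot number, then the map onto its maximal equicontinuous factor is almost everywhere $r$-to-one for some integer $r$, the \emph{coincidence rank} of $\B$. The flow has pure discrete spectrum if and only if $r=1$. So Barge's theorem says that $r=1$ when $p=1$. Our main result is the following.

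\begin{theorem}
\label{Thm:main}
Let $\delta$ be a Pisot number and let $k\ge2$. There is a simple Parry alternate base $\B$ of product $\delta$, with $\beta_0,\ldots,\beta_{p-1}\in\Q(\delta)$, whose coincidence rank is at least $k$. The flow on $\OB$ does not have pure discrete spectrum, and $\B$ does not have the weak finiteness property.
\end{theorem}

Thus even the case of finite expansions of $1$, treated in~\cite{Barge16}, fails to extend, whatever the Pisot number. For quasicrystals the consequence is the following.

\begin{corollary}
\label{Cor:diffraction}
For the bases of Theorem~\ref{Thm:main}, the vertex set of a tiling in $\OB$ is never pure point diffractive. In particular, it is never a regular model set.
\end{corollary}

Our construction also determines which numbers occur as products. A \emph{Perron number} is an algebraic integer greater than $1$ that exceeds the moduli of its other Galois conjugates.

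\begin{theorem}
\label{Thm:products}
Let $\delta>1$.
\begin{enumerate}
\item The number $\delta$ is the product of a Parry alternate base if and only if it is a Perron number. In this case, the base can be chosen so that every expansion of $1$ has digit sum $2$.
\item If $\delta$ is a Pisot number, then it is the product of an alternate base with the finiteness property.
\end{enumerate}
\end{theorem}

The necessity in the first item is a consequence of the substitutive description of~\cite{CCMP2}. The two existence statements are the new part, and both are false if $p=1$ is required. Indeed, the other conjugates of a Parry number have modulus less than $2$~\cite{Parry}, and the Pisot number $\frac{3+\sqrt5}{2}$ does not have the finiteness property~\cite{FS}. Conditions for the finiteness property of a given alternate base are studied in~\cite{MPS}.

Theorem~\ref{Thm:main} gives no bound on the length $p$. The next result shows that Barge's theorem is sharp in this respect, and that short counterexamples also exist when the product is a unit. Let $\varphi=\frac{1+\sqrt5}{2}$.

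\begin{theorem}
\label{Thm:examples}
The alternate bases
\[
	\left(\frac53,\frac65\right)
	\qquad\text{and}\qquad
	\left(\frac{1+\varphi^{-4}}{1+\varphi^{-5}},\
	\frac{1+\varphi^{-3}}{1+\varphi^{-4}},\
	\frac{1+\varphi^{-2}}{1+\varphi^{-3}},\
	\frac{\varphi+\varphi^{-4}}{1+\varphi^{-2}}\right),
\]
of products $2$ and $\varphi$, are Parry alternate bases of coincidence rank at least $2$, and they do not have the weak finiteness property. For the first one, $3\NB$ is the set of non-negative integers whose binary digit sum is even.
\end{theorem}

We have not seen the extension of Barge's theorem formally conjectured, but as far as we know it was undecided. Positive instances include the Sturmian families of~\cite{CCMP2}. The closest negative result known to us is due to Kalle and Steiner~\cite{KS}, who found double tilings for the symmetric $\beta$-transformation, which is not greedy. We make no claim about the Pisot conjecture for irreducible substitutions.

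The proofs use two numeration systems. In an auxiliary one, we color expansions by a weighted digit sum modulo $k$. We then cover the half-line by intervals that are color-preserving copies of initial segments, and take their left endpoints as the weights of $\B$. The greedy algorithm of $\B$ then preserves the color. This covering is a geometric form of a prefixal factorization of an infinite word, in the sense of de Luca and Zamboni~\cite{dLZ}. The auxiliary system is built from a cone in the space of Galois conjugates, an idea taken from Lind's realization of Perron numbers by primitive matrices~\cite{Lind}. To pass from expansions to the flow, we group the digits $p$ by $p$ and bound the Galois conjugates of the resulting sums. This is Garsia's separation argument~\cite{Garsia}, in the form used for alternate bases in~\cite{CCMP1,CCK}.

Section~\ref{Sec:prep} contains the tools. Theorem~\ref{Thm:main} and Corollary~\ref{Cor:diffraction} are proved in Section~\ref{Sec:main}, Theorem~\ref{Thm:products} in Section~\ref{Sec:products}, and Theorem~\ref{Thm:examples} in Section~\ref{Sec:examples}. Section~\ref{Sec:open} lists some remaining questions.

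\section{Preparatory results}
\label{Sec:prep}

\subsection{Scales and their tilings}
\label{Sub:scales}

Fix $\delta>1$ and write $\delta^{\Z}=\{\delta^n:n\in\Z\}$. A \emph{scale} is a non-empty set $W\subset(0,\infty)$ such that $\delta W=W$ and $W\cap[1,\delta)$ is finite. The scales containing $1$ are exactly the sets of weights of the alternate bases of product $\delta$. Expansions with respect to any scale are defined as in the introduction. For $w\in W$, let $w^-$ and $w^+$ be the predecessor and the successor of $w$ in $W$, and denote the two adjacent \emph{gaps} by
\[
	g(w)=w^+-w
	\qquad\text{and}\qquad
	\gamma(w)=w-w^-.
\]
Each greedy step multiplies the remainder by at most $1-1/\delta$. So the remainders tend to $0$, and the finite numbers are dense in $[0,\infty)$.

We write $x\sim_W y$ if the expansions of $x$ and $y$ have a common suffix, possibly empty. Equivalently, the two runs of the greedy algorithm have a common remainder, where $x$ counts as a remainder of itself. This is an equivalence relation, it is invariant under multiplication by $\delta^{\Z}$, and the finite numbers form one class.

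The expansion of $x$ begins with $w$ if and only if $0\le x-w<g(w)$. By induction, if $t$ has the finite expansion $(w_1,\ldots,w_m)$, then the numbers whose expansion begins with this word are the numbers $t+y$ with
\[
	0\le y<\ell(t):=\min_{1\le j\le m}\big(g(w_j)-w_{j+1}-\cdots-w_m\big).
\]
The expansion of such a number is that of $t$ followed by that of $y$. Note that $\ell(t)>0$. We set $\ell(0)=\infty$.

Now let $W$ be the set of weights of a Parry alternate base $\B$. For $t\in\NB$, the numbers whose terms not smaller than $1$ add up to $t$ form the interval $[t,t+l)$ with $l=\min(\ell(t),1)$. These intervals are the tiles. For such a tile and all $n\ge0$, the previous paragraph gives
\[
	\NB\cap\delta^n[t,t+l)=\delta^nt+\big(\NB\cap[0,\delta^nl)\big).
\]
Hence the tiling is fixed by a substitution with inflation $\delta$ on the finite set of tile lengths. The $n$-th image of the length $l$ is the partition of $[0,\delta^nl)$ by $\NB$. For large $n$ it contains every length, so the substitution is primitive. Its tiling space is $\OB$.

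\subsection{A lower bound for the coincidence rank}

Let $\Omega$ be the tiling space of a primitive substitution with Pisot inflation $\delta$, and let $\pi$ be the map onto its maximal equicontinuous factor. Two tilings have the same image under $\pi$ if and only if all continuous eigenfunctions agree on them. A \emph{return vector} is a translation between two tiles of the same type in a tiling of $\Omega$. We use two known results.
\begin{enumerate}
\item[(F1)] If $\lambda\in\R$ is an eigenvalue of the flow and $h$ is a return vector, then $e^{2\pi i\lambda\delta^nh}\to1$ as $n\to\infty$ \cite[Theorem 4.3]{Solomyak}.
\item[(F2)] Suppose that the tilings of $\Omega$ are not periodic. Let $r$ be the largest number of tilings in one fiber of $\pi$ no two of which share a tile. Then $r$ is finite, $\pi$ is almost everywhere $r$-to-one, and the flow has pure discrete spectrum if and only if $r=1$. See~\cite{BK}, or items (1)--(3) in~\cite[Section 1]{Barge18}.
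\end{enumerate}
In the periodic case, $\Omega$ is a circle, $\pi$ is injective, and the coincidence rank is $1$.

\begin{proposition}
\label{Pro:rank}
Let $\B$ be a Parry alternate base whose product $\delta$ is a Pisot number and whose set of weights $W$ is contained in $\Q(\delta)$. Let $k\ge2$, and let $h_1,\ldots,h_k\ge0$ belong to the group generated by $W$. Suppose that there is a non-empty open interval $J\subset(0,\infty)$ such that
\[
	x+h_i\not\sim_W x+h_j
	\qquad\text{for all } x\in J \text{ and all } i\ne j.
\]
Then the coincidence rank of $\B$ is at least $k$, and $\B$ does not have the weak finiteness property.
\end{proposition}

\begin{proof}
By compactness, there is $\T\in\OB$ whose vertices in $[0,\infty)$ are the $\B$-integers. Fix $x\in J$. Along a suitable sequence of integers $n\to\infty$, the limits
\[
	\T_j=\lim_n\big(\T-\delta^n(x+h_j)\big),\qquad 1\le j\le k,
\]
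all exist. For $w\in W$ and large $m$, the tiles beginning at $0$ and at $\delta^mw$ both have length $1$, so $\delta^mw$ is a return vector. By (F1), we get $e^{2\pi i\lambda\delta^nh_j}\to1$ for every eigenvalue $\lambda$ and every $j$. Hence each continuous eigenfunction takes the same value at $\T_1,\ldots,\T_k$, and these tilings lie in one fiber of $\pi$.

Suppose that $\T_i$ and $\T_j$ have a common vertex $s$ for some $i\ne j$. Then there are $t_n,t'_n\in\NB$ such that $t_n-\delta^n(x+h_i)\to s$ and $t'_n-\delta^n(x+h_j)\to s$. Therefore
\[
	e_n:=t_n-t'_n-\delta^n(h_i-h_j)\to0.
\]
Grouping the terms that lie in the same interval $[\delta^m,\delta^{m+1})$, we can write every $\B$-integer as a finite sum $\sum_{m\ge0}d_m\delta^m$ with all $d_m$ in a fixed finite subset of $\Q(\delta)$. So there is an integer $q\ge1$ such that every $qe_n$ is an algebraic integer of $\Q(\delta)$. Since $\delta$ is a Pisot number, the images of $qe_n$ under the other embeddings of $\Q(\delta)$ are bounded independently of $n$. The norm of $qe_n$ is thus an integer tending to $0$, and $e_n=0$ for large $n$.

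For large $n$, the number $y=\delta^{-n}t_n-h_i$ belongs to $J$, and both $y+h_i=\delta^{-n}t_n$ and $y+h_j=\delta^{-n}t'_n$ are finite. This contradicts the hypothesis. So no two of the tilings $\T_j$ share a tile. In particular, $\pi$ is not injective and the tilings are not periodic. By (F2), the coincidence rank is at least $k$.

Finally, choose $x\in J$ such that $t=x+h_1$ is finite. The positive number $h=x+h_2=t-h_1+h_2$ belongs to the group generated by $W$. For all small $y\ge0$, we have $y\sim_W t+y\not\sim_W h+y$. So $y$ and $y+h$ are not both finite.
\end{proof}

\subsection{Positive elements of $\Z[\delta,\delta^{-1}]$}

Set $R=\Z[\delta,\delta^{-1}]$. This is the additive group generated by $\delta^{\Z}$, and it is dense in $\R$.

\begin{lemma}
\label{Lem:cone}
If $\delta$ is a Perron number, then there is a finite set $G\subset R\cap[1,\delta)$ containing $1$ such that every positive element of $R$ is a finite sum of elements of $\delta^{\Z}G$.
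\end{lemma}

\begin{proof}
Let $d$ be the degree of $\delta$. Consider the Minkowski embedding $x\mapsto(x,x')$ of $\Q(\delta)$ into $\R\times\R^{d-1}$, where $x'$ collects the images of $x$ under the other embeddings. It identifies $\Z[\delta]$ with a lattice. The directions of lattice vectors are dense. So there are linearly independent lattice vectors $v_1,\ldots,v_d$ with positive first coordinates such that $(1,0)$ is an interior point of the cone $C=\sum_i[0,\infty)v_i$. Let $G_0$ be the finite set of non-zero lattice points of $\sum_i[0,1]v_i$. Its elements are positive numbers, and every non-zero lattice point of $C$ is a sum of elements of $G_0$.

Let $x\in R$ be positive. For large $n$, we have $\delta^nx\in\Z[\delta]$. Since $\delta$ exceeds the moduli of its other conjugates, $(\delta^nx)'/(\delta^nx)\to0$, so $\delta^nx$ lies in $C$ for large $n$. Hence $x$ is a sum of elements of $\delta^{-n}G_0$. We take $G=\{1\}\cup(\delta^{\Z}G_0\cap[1,\delta))$.
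\end{proof}

\subsection{Colored scales and copies}
\label{Sub:copies}

A scale $V$ is \emph{elementary} if all its gaps belong to $V$. In this subsection, $V$ is an elementary scale. Expansions and the symbols $w^\pm$, $g$, $\gamma$ refer to $V$ unless another scale is named. Note that $\gamma$ maps $V$ to $V$ and that $\gamma(w)<w$, so the iterates $\gamma^i(w)$ tend to $0$.

\begin{lemma}
\label{Lem:elementary}
Let $w_1,\ldots,w_m\in V$ satisfy $w_{j+1}<g(w_j)$ for all $j<m$, and let $t=w_1+\cdots+w_m$.
\begin{enumerate}
\item If $0\le y<g(w_m)$, then the expansion of $t+y$ is $(w_1,\ldots,w_m)$ followed by the expansion of $y$.
\item Set $\eta_i=\gamma^i(w_m)$. For $i\ge0$, the expansion of $t-\eta_i$ is $(w_1,\ldots,w_{m-1},\eta_0^-,\ldots,\eta_{i-1}^-)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The expansion of $w_m+y$ is $w_m$ followed by that of $y$. If $m>1$, then $g(w_{m-1})$ is an element of $V$ larger than $w_m$, so $w_m+y<w_m^+\le g(w_{m-1})$. The first item follows by induction on $m$.

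The word in the second item has sum $t-\eta_i$, since $\eta_j=\eta_j^-+\eta_{j+1}$. It satisfies the hypothesis of the lemma, since $\eta_0^-<w_m$ and $\eta_{j+1}^-<\eta_{j+1}=g(\eta_j^-)$. By the first item, it is an expansion.
\end{proof}

The hypothesis of Lemma~\ref{Lem:elementary} holds for every non-empty finite prefix of an expansion.

Let $k\ge2$. A \emph{coloring} is a map $\chi\colon V\to\Z/k\Z$ such that $\chi(\delta w)=\chi(w)$ for all $w$. The color of a finite word over $V$ is the sum of the colors of its letters. The color $\chi(t)$ of a finite number $t$ is the color of its expansion.

Suppose that the expansions of $x$ and $y$ are $PZ$ and $QZ$, where $P$ and $Q$ are finite words. Distinct suffixes of an expansion have distinct sums. So any two such decompositions differ by moving the same finite word from the beginning of $Z$ to the ends of $P$ and $Q$. Hence $\chi(P)-\chi(Q)$ depends only on $x$ and $y$. We write $x\approx y$ if $x\sim_V y$ and this difference is $0$. Then $\approx$ is an equivalence relation, and $x\approx0$ means that $x$ is finite and has color $0$.

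We call an interval $[u,v)$ with $0<u<v$ a \emph{copy} if, for every $x\in[u,v)$, the expansion of $x-u$ is obtained from that of $x$ by replacing a non-empty prefix with a word of length at most $1$ and of the same color. In this case $x\approx x-u$ for all $x\in[u,v)$, and in particular $u\approx0$. Multiplying a copy by a power of $\delta$ gives a copy.

\begin{lemma}
\label{Lem:copies}
Let $t>0$ be finite, and let $w$ be its last term.
\begin{enumerate}
\item If $\chi(t)=0$, then $[t,t+g(w))$ is a copy.
\item Let $\eta=\gamma^i(w)$ with $i\ge1$. If $\chi(t-\eta)=0$ and $\chi(\eta)=\chi(t)$, then
\[
	\big[\,t-\eta,\ t+\min(g(w),g(\eta))\,\big)
\]
is a copy.
\end{enumerate}
\end{lemma}

\begin{proof}
The first item follows from Lemma~\ref{Lem:elementary}: subtracting $t$ deletes a prefix of color $0$. In the second item, the last term of $t-\eta$ is the predecessor of $\gamma^{i-1}(w)$, and the gap above this term is $\eta$. So $[t-\eta,t)$ is a copy by the first item. Now let $x=t+z$ with $0\le z<\min(g(w),g(\eta))$. The expansion of $x$ is that of $t$ followed by that of $z$. The expansion of $x-(t-\eta)=\eta+z$ is $\eta$ followed by that of $z$. Since $\chi(\eta)=\chi(t)$, this is a replacement of the required kind.
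\end{proof}

\begin{lemma}
\label{Lem:transfer}
Let $W$ be a scale such that $[u,v)$ is a copy whenever $u<v$ are consecutive elements of $W$. Then every remainder $y$ of the $W$-expansion of $x$ satisfies $y\approx x$. Consequently, $x\sim_W x'$ implies $x\approx x'$.
\end{lemma}

\begin{proof}
A greedy step for $W$ sends a point $x$ of such an interval $[u,v)$ to $x-u\approx x$.
\end{proof}

\section{Proof of Theorem~\ref{Thm:main}}
\label{Sec:main}

Fix a Pisot number $\delta$ and an integer $k\ge2$. We first construct the auxiliary scale.

Let $G$ be given by Lemma~\ref{Lem:cone}. Since $R$ is dense, we may enlarge $G$ and choose distinct elements $a_2,\ldots,a_k\in G$ with $a_k=1$. Let $\varepsilon$ be a small power of $\delta$, and set $a_1=1+\varepsilon^k$. Consider the intervals
\begin{align*}
	&[a_j,\ a_j+\varepsilon^j] &&\text{for } 1\le j\le k,\\
	&[a_j-\varepsilon a_{j-1},\ a_j] &&\text{for } 2\le j\le k,\\
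	&[b-\varepsilon a_1,\ b] &&\text{for } b\in G\setminus\{a_2,\ldots,a_k\},
\end{align*}
together with their multiples by the powers of $\delta$. We call them the \emph{prescribed intervals}. As $\varepsilon\to0$, each of them shrinks to a point of the scale $\delta^{\Z}G$. Those near $1$ are $[1-\varepsilon a_{k-1},1]$, $[1,a_1]$ and $[a_1,a_1+\varepsilon]$. Near any other point of $G$, there is one on the left and at most one on the right. We can therefore fix $\varepsilon$ so small that the prescribed intervals have disjoint interiors and that those attached to different points of $\delta^{\Z}G$ are disjoint.

The endpoints of the prescribed intervals form a scale $S\subset R$ that contains $\delta^{\Z}G$ and $\delta^{\Z}a_1$. Each prescribed interval joins two consecutive points of $S$. By Lemma~\ref{Lem:cone}, every other interval between consecutive points of $S\cap[1,\delta]$ can be cut into finitely many pieces with lengths in $\delta^{\Z}G$. Let $V$ be obtained from $S$ by adding the cutting points and their multiples by the powers of $\delta$. All gaps of $V$ belong to $\delta^{\Z}G\cup\delta^{\Z}a_1$, so $V$ is elementary. From now on, the notation of Section~\ref{Sub:copies} refers to this scale. By construction,
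\begin{equation}
\label{Eq:gaps}
	g(a_j)=\varepsilon^j\quad(1\le j\le k),\qquad
	\gamma(a_j)=\varepsilon a_{j-1}\quad(2\le j\le k),\qquad
	\gamma(a_1)=\varepsilon^ka_k,
\end{equation}
and $\gamma(b)=\varepsilon a_1$ for the other elements $b$ of $G$.

The sets $A_j=\delta^{\Z}a_j$ are pairwise disjoint. Define a coloring by $\chi(w)=j$ for $w\in A_j$ and $\chi(w)=1$ for all other $w\in V$. The elements of $V$ of color $0$ are exactly the powers of $\delta$. We have $a_1^-=a_k$, whereas $a_j^-\notin\delta^{\Z}G$ for $j\ge2$. Hence
\begin{equation}
\label{Eq:colors}
	\chi(a_1^-)=0
	\qquad\text{and}\qquad
	\chi(a_j^-)=1\quad(2\le j\le k).
\end{equation}

\begin{proposition}
\label{Pro:cover}
Every $x>0$ is an interior point of copies whose left endpoints are arbitrarily close to $x$.
\end{proposition}

\begin{proof}
Let $t>0$ be finite with last term $w$. Set $\eta_i=\gamma^i(w)$ and
\[
	D_i=\chi(t-\eta_i)+\chi(\eta_i)-\chi(t)\in\Z/k\Z.
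\]
The second item of Lemma~\ref{Lem:copies} applies whenever $i\ge1$, $D_i=0$ and $\chi(\eta_i)=\chi(t)$. By Lemma~\ref{Lem:elementary}, we have $D_0=0$ and $D_{i+1}-D_i=\chi(\eta_i^-)+\chi(\eta_{i+1})-\chi(\eta_i)$. With~\eqref{Eq:gaps} and~\eqref{Eq:colors}, this gives
\begin{equation}
\label{Eq:cycle}
\begin{aligned}
	\eta_i\in A_j,\ j\ge2 \quad&\Longrightarrow\quad \eta_{i+1}\in A_{j-1}\ \text{ and }\ D_{i+1}=D_i,\\
	\eta_i\in A_1 \quad&\Longrightarrow\quad \eta_{i+1}\in A_k\ \text{ and }\ D_{i+1}=D_i-1.
\end{aligned}
\end{equation}

First, suppose that $x$ is finite, and take $t=x$. Since $\eta_1$ is a gap, it lies in $\delta^{\Z}G\cup A_1$. So $\eta_2$ lies in one of the sets $A_j$. By~\eqref{Eq:cycle}, the sequence $(\eta_i)_{i\ge2}$ runs cyclically through these sets, and $D_i$ decreases by $1$ in each cycle. Hence there are infinitely many $i$ with $\chi(\eta_i)=\chi(t)$ and $D_i=0$. For each of them, Lemma~\ref{Lem:copies} gives a copy that has left endpoint $x-\eta_i$ and contains $x$ in its interior. Since $\eta_i\to0$, this case is complete.

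Now suppose that $x$ has an infinite expansion $(w_1,w_2,\ldots)$. Its partial sums $t_m=w_1+\cdots+w_m$ tend to $x$ and satisfy
\[
	t_m<x<t_m+g(w_m).
\]
If $\chi(t_m)=0$ for infinitely many $m$, then the first item of Lemma~\ref{Lem:copies} gives the required copies. Otherwise, for all large $m$, we can represent $\chi(t_m)$ by an integer $c_m\in\{1,\ldots,k-1\}$. Represent $\chi(w_m)$ by an integer $j_m\in\{1,\ldots,k\}$. The equality $c_m=c_{m-1}+j_m$ cannot hold for all large $m$, because $(c_m)$ is bounded. So there are infinitely many $m$ such that
\[
	c_m=c_{m-1}+j_m-k<j_m.
\]
Take such an $m$, and write $c=c_m$ and $j=j_m$. Since $j\ge2$, we have $w_m=\delta^ea_j$ for some $e\in\Z$. We apply~\eqref{Eq:gaps} and~\eqref{Eq:cycle} with $t=t_m$ and $i=j-c\ge1$. They give $\eta_i=\delta^e\varepsilon^{j-c}a_c$ and $D_i=0$. In particular, $\chi(\eta_i)=\chi(t_m)$ and
\[
	g(\eta_i)=\delta^e\varepsilon^{j-c}\varepsilon^c=\delta^e\varepsilon^j=g(w_m).
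\]
By Lemma~\ref{Lem:copies}, the interval $[t_m-\eta_i,\,t_m+g(w_m))$ is a copy. It contains $x$ in its interior. Since $\eta_i<w_m$, its left endpoint tends to $x$ as $m\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:main}]
By Proposition~\ref{Pro:cover} and compactness, the interval $[a_1,\delta]$ is covered by the interiors of finitely many copies with left endpoints greater than $1$. Start at the point $\delta$. As long as the current point is at least $a_1$, choose one of these copies containing it in its interior, and move to the left endpoint of that copy. The points decrease and belong to a finite set, so we reach a point of $(1,a_1)$ after finitely many steps. Moreover, $[1,a_1)$ is a copy by Lemma~\ref{Lem:copies}, since $\chi(1)=0$. We thus obtain numbers
\[
	1=u_0<u_1<\cdots<u_p=\delta
\]
such that each closed interval $[u_i,u_{i+1}]$ is contained in a copy with left endpoint $u_i$. Define
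\[
	\B=\left(\frac{u_1}{u_0},\ldots,\frac{u_p}{u_{p-1}}\right).
\]
This alternate base has product $\delta$. Its set of weights $W=\delta^{\Z}\{u_0,\ldots,u_{p-1}\}$ satisfies the hypothesis of Lemma~\ref{Lem:transfer}. Every $u\in W$ is the left endpoint of a copy, so $u\approx0$. In particular, $u$ is a finite sum of elements of $V$. Hence $\delta^{\Z}\subset W\subset R\subset\Q(\delta)$, and the group generated by $W$ is $R$.

We claim that every $x\approx0$ has a finite $W$-expansion. Suppose not, and let $x_0,x_1,\ldots$ be the remainders of this expansion, which are all positive. By Lemma~\ref{Lem:transfer}, each $x_n$ has a finite $V$-expansion of color $0$. By the definition of a copy, the length of this $V$-expansion does not increase with $n$, so it is eventually constant. From then on, each step changes only the first term. Thus $x_n=v_n+z$ for large $n$, with $v_n\in V$ and a fixed $z\ge0$. Since $x_n\to0$, we have $z=0$. So $x_n$ is an element of $V$ of color $0$, that is, a power of $\delta$. But then $x_n\in W$ and $x_{n+1}=0$. This contradiction proves the claim.

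Since $u_{i+1}$ lies in a copy with left endpoint $u_i$, we have $u_{i+1}-u_i\approx u_{i+1}\approx0$. By the claim, all gaps of $W$ have finite $W$-expansions. Hence $\B$ is a simple Parry alternate base.

Finally, let $0<x<\varepsilon^k$ and $1\le j\le k$. Since $x<g(a_j)$, the $V$-expansion of $x+a_j$ is $a_j$ followed by that of $x$. The colors of $a_1,\ldots,a_k$ are distinct, so $x+a_i\not\approx x+a_j$ for $i\ne j$. By Lemma~\ref{Lem:transfer}, we get $x+a_i\not\sim_W x+a_j$. We conclude by Proposition~\ref{Pro:rank}, applied with $h_j=a_j\in R$ and $J=(0,\varepsilon^k)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cor:diffraction}]
The type of a tile is its length, so a tiling in $\OB$ can be identified with its vertex set. This is a Delone set with finite local complexity and uniform cluster frequencies, and its orbit closure is $\OB$. For such sets, pure point diffraction is equivalent to pure discrete spectrum of the flow~\cite{LMS}. So the vertex set is not pure point diffractive. The second assertion follows because regular model sets are pure point diffractive~\cite{Schlottmann}.
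\end{proof}

\section{Proof of Theorem~\ref{Thm:products}}
\label{Sec:products}

\begin{proof}[Proof of Theorem~\ref{Thm:products}]
Suppose that $\delta$ is the product of a Parry alternate base. The tile lengths form a positive eigenvector, with eigenvalue $\delta$, of the matrix of the primitive substitution of Section~\ref{Sub:scales}. By the Perron--Frobenius theorem, $\delta$ is a Perron number.

Conversely, let $\delta$ be a Perron number and let $G$ be given by Lemma~\ref{Lem:cone}. Cut each interval between consecutive points of $G\cup\{\delta\}$ into finitely many pieces with lengths in $\delta^{\Z}G$. The set $G$, the cutting points and their multiples by the powers of $\delta$ form an elementary scale containing $1$. In the corresponding alternate base, every gap is a weight. So every expansion of $1$ has exactly two terms. This proves the first item.

For the second item, let $\delta$ be a Pisot number. For $x\in\Q(\delta)$, let $\|x\|$ be the largest modulus of the images of $x$ under the other embeddings of $\Q(\delta)$, with $\|x\|=0$ if $\delta$ is an integer. Then $\|\delta\|<1$. The ring $\Z[\delta]$ is a lattice under the Minkowski embedding. So there is $C\ge1$ such that the discrete set
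\[
	\Lambda=\{y\in\Z[\delta]:\|y\|\le C\}
\]
meets every closed interval of length $C$. Choose $m\ge1$ with $\|\delta\|^m\le\frac13$, and then $M$ with $\delta^M\ge C\delta^m$. Let
\[
	I=[\delta^M,\delta^{M+1})
	\qquad\text{and}\qquad
	W=\delta^{\Z}(\Lambda\cap I).
\]
Since $\delta^M\in\Lambda$, the set $W$ is a scale containing $1$, and it generates the group $R$.

Suppose that some positive $x\in R$ has an infinite $W$-expansion. Let $y_n\in I$ be its $n$-th remainder multiplied by the appropriate power of $\delta$. The first term $w_n$ of $y_n$ is the largest element of $\Lambda$ not exceeding $y_n$, so $0<y_n-w_n\le C$. Therefore
\[
	y_{n+1}=\delta^{m_n}(y_n-w_n)\quad\text{with } m_n\ge m,
	\qquad\text{and}\qquad
	\|y_{n+1}\|\le\tfrac13\big(\|y_n\|+C\big).
\]
The first relation shows that $y_n\in\Z[\delta]$ for large $n$. The second shows that $\|y_n\|\le C$ for large $n$. Then $y_n\in\Lambda\cap I\subset W$ and the expansion stops, a contradiction. So the alternate base with set of weights $W$ has the finiteness property.
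\end{proof}

\section{Bases of small length}
\label{Sec:examples}

If the expansions of $1$ are not required to be finite, then consecutive copies need not overlap. In this case the ordinary digit sum can serve as the coloring.

\begin{proof}[Proof of Theorem~\ref{Thm:examples}]
In both cases, the product $\delta$ is a Pisot number and the bases lie in $\Q(\delta)$. So they are Parry alternate bases by~\cite{CCMP1}; see also~\cite[Corollary 2]{CCK}. The scale $V=\delta^{\Z}$ is elementary for $\delta=2$ and for $\delta=\varphi$. We take $k=2$ and give every element of $V$ the color $1$. Below, $W$ is the set of weights multiplied by a constant, which does not affect the hypothesis on $\sim_W$ in Proposition~\ref{Pro:rank}.

Let $\delta=2$, so that $g(w)=w$ and $\gamma(w)=w/2$. The weights of $(\frac53,\frac65)$, multiplied by $3$, form the scale $W=2^{\Z}\{3,5\}$. The interval $[5,6)$ is a copy by the first item of Lemma~\ref{Lem:copies}. The interval $[3,5)$ is a copy by the second item, applied with $t=4$ and $\eta=\gamma^2(4)=1$. So Lemma~\ref{Lem:transfer} applies. For $0<z<1$, the $V$-expansions of $1+z$ and $6+z$ consist of the words $(1)$ and $(4,2)$, respectively, followed by the expansion of $z$. Hence $x\not\sim_W x+5$ for all $x\in(1,2)$. Proposition~\ref{Pro:rank} applies with $h_1=0$ and $h_2=5$.

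The elements of $3\NB$ are the numbers whose $W$-expansion uses only the weights $3,5,6,10,12,\ldots$ They are integers $n$ with $n\approx0$, so their binary digit sum is even. Conversely, let $n\ge0$ be an integer with even binary digit sum. The first remainder of its $W$-expansion that is smaller than $3$ is an integer with even binary digit sum. This remainder is therefore $0$, and $n\in3\NB$.

Now let $\delta=\varphi$, so that $g(w)=w/\varphi$ and $\gamma(w)=w/\varphi^2$. The weights of the second base, multiplied by $1+\varphi^{-5}$, form the scale
\[
	W=\varphi^{\Z}\{1+\varphi^{-5},\ 1+\varphi^{-4},\ 1+\varphi^{-3},\ 1+\varphi^{-2}\}.
\]
For $j\in\{3,4,5\}$, the interval $[1+\varphi^{-j},1+\varphi^{-j+1})$ is a copy by the first item of Lemma~\ref{Lem:copies}. The interval $[1+\varphi^{-2},\varphi+\varphi^{-4})$ is a copy by the second item, applied with $t=\varphi$ and $\eta=\gamma^2(\varphi)=\varphi^{-3}$. So Lemma~\ref{Lem:transfer} applies again. Let $h=1+\varphi^{-5}\in W$, and let $x=\varphi^{-6}+z$ with $0<z<\varphi^{-7}$. The $V$-expansions of $x$ and $x+h$ consist of the words $(\varphi^{-6})$ and $(1,\varphi^{-4})$, respectively, followed by the expansion of $z$. Hence $x\not\sim_W x+h$, and Proposition~\ref{Pro:rank} applies with $h_1=0$ and $h_2=h$.
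\end{proof}

\section{Open questions}
\label{Sec:open}

The coincidence rank equals $1$ for $p=1$, and it is unbounded for each fixed Pisot product when $p$ is free. Is it bounded in terms of $p$ alone? We also do not know the least length of a counterexample that is a simple Parry alternate base, nor whether there is a counterexample of length $2$ whose product is a unit.

Theorem~\ref{Thm:main} shows that the spectrum has a continuous part, but does not determine its type. Can the diffraction of the $\B$-integers of a Parry alternate base have an absolutely continuous component?

\end{document}
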